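# Polarized lattice fermions: exact density and polarization from Langevin dynamics in one dimension, and a sharp threshold for the complex Langevin method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove when Langevin dynamics of an auxiliary field yields the exact density and polarization equations of state of lattice fermions with a contact interaction. In one dimension a real decoupling is exact for every coupling, temperature, chemical potential, polarization, and mass ratio. Its estimators are bounded, and its autocorrelation time is bounded independently of the system size and the Trotter step. In any dimension we show that the complex Langevin method is exact below an explicit chemical potential. For the Gaussian decoupling of the repulsive polarized gas this threshold is sharp: above it, the complex density and polarization estimators have infinite variance.

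## I. INTRODUCTION

Spin-imbalanced Fermi gases are of direct interest for ultracold atoms, and they are a standard test of methods for the sign problem. Loheac, Braun, and Drut [1] computed the density and polarization of the one-dimensional (1D) gas with the regulated complex Langevin (CL) method of Ref. [2]. For couplings $|\lambda|\le2$, asymmetries $\beta h\le2$, and $\beta\mu\le4$, they supported the method by comparing it with other calculations. They left open the heavy-tailed distributions seen at repulsive coupling [3]. The Bethe ansatz supplies further benchmarks at equal masses [4], but benchmarks do not guarantee that an algorithm is correct.

The general theory of CL provides criteria that must be checked on the output of a run [5–7]. Confinement to a strip is known to help in one-variable models [8], and determinant zeros are known to be harmful [9]. We know of no a priori proof of correctness for a many-fermion system.

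In 1D, the positivity of fermion worldlines is classical [10], and the auxiliary-field sign problem was found to be very mild [11]. Positivity, however, says nothing about relaxation times. Polynomial mixing bounds exist for worldline simulations of certain spin chains [12], and size-independent gaps for quantum Gibbs samplers [13]. Weakly interacting fermions admit a polynomial-time algorithm [14]. None of these results covers the auxiliary-field Langevin equation.

Our objective is to replace the numerical validation of Ref. [1] by proofs. Section II sets up the stochastic methods. Sections III and IV introduce our two tools, a loop gas and a fugacity expansion. Section V contains the results, and Sec. VI our conclusions. Two technical proofs are given in the Appendices.

## II. STOCHASTIC METHODS

### A. Basic formalism

Consider a lattice with $V$ sites and unit spacing. The kinetic matrices $T_s$, $s=\uparrow,\downarrow$, are real, symmetric, and positive semidefinite. The interaction is $\hat V=-g\sum_x\hat n_{\uparrow x}\hat n_{\downarrow x}$, and in 1D $\lambda=g\sqrt\beta$. With $z_{\uparrow,\downarrow}=e^{\beta(\mu\pm h)}$ and $\beta=N\tau$,

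$$\mathcal Z=\mathrm{Tr}\big[z_\uparrow^{\hat N_\uparrow}z_\downarrow^{\hat N_\downarrow}(e^{-\tau\hat T}e^{-\tau\hat V})^N\big]>0 .$$

Throughout, "exact" means equal to the value derived from $\mathcal Z$.

Put a field $\sigma_j$ on each spacetime point $j=(x,r)$, $r=1,\dots,N$. A decoupling consists of a number $\xi>0$ and two entire functions $w_s$ with

$$\langle w_s\rangle_0=1,\qquad\langle w_\uparrow w_\downarrow\rangle_0=e^{\tau g},\tag{1}$$

where $\langle\cdot\rangle_0$ is the average with weight $e^{-\xi\sigma^2}$. Then $\mathcal Z=\langle D_\uparrow D_\downarrow\rangle_0$, with

$$D_s=\det(1+z_sU_s),\qquad U_s=\prod_{r}e^{-\tau T_s}\,\mathrm{diag}_x\,w_s(\sigma_{x,r}).$$

The weight to be sampled is $\rho=e^{-\xi\sum_j\sigma_j^2}D_\uparrow D_\downarrow$. Define

$$n_{s,j}=\frac{\partial\ln D_s}{\partial\ln w_s(\sigma_j)},\qquad n_s=\frac1{VN}\sum_jn_{s,j}=\frac{z_s}{V}\frac{\partial\ln D_s}{\partial z_s}.$$

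The $\rho$-averages of $n=n_\uparrow+n_\downarrow$ and $m=n_\uparrow-n_\downarrow$ are the exact density and polarization.

### B. Decouplings

Let $a^2=\tau|g|$ and $\epsilon=\mathrm{sgn}\,g$. The following choices satisfy Eq. (1).

| Name | $\xi$ | $w_\uparrow$ | $w_\downarrow$ |
|---|---|---|---|
| real Gaussian | $1/2$ | $e^{a\sigma-a^2/2}$ | $e^{\epsilon a\sigma-a^2/2}$ |
| phase | $1/2$ | $e^{ia\sigma+a^2/2}$ | $e^{-i\epsilon a\sigma+a^2/2}$ |
| sine | any | $1+A\sin\sigma$ | $1+A\sin\sigma$ |
| real sine | any | $1+\lvert A\rvert\sin\sigma$ | $1+\epsilon\lvert A\rvert\sin\sigma$ |

Here

$$A^2=\frac{2(e^{\tau g}-1)}{1-e^{-1/\xi}},$$

because $\langle\sin^2\sigma\rangle_0=(1-e^{-1/\xi})/2$. The sine decoupling is that of Refs. [1,2], with $\xi$ their regulator, and it coincides with the real sine decoupling for $g>0$. Those works use $A$ without the denominator. The only effect of their regulator on $\mathcal Z$ is therefore to multiply $e^{\tau g}-1$ by $1-e^{-1/\xi}$, which is $1-e^{-10}$ at $\xi=0.1$.

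### C. Langevin equation

With $\Phi=\ln D_\uparrow D_\downarrow$ and a real Brownian motion $B$, the dynamics is

$$d\sigma=(\nabla\Phi-2\xi\sigma)\,dt+\sqrt2\,dB .\tag{2}$$

We work at vanishing Langevin step. A *Gaussian start* draws $\sigma$ from $e^{-\xi\sum\sigma_j^2}$.

## III. LOOP REPRESENTATION IN ONE DIMENSION

Take an open chain of $L$ sites with

$$(T_s\psi)(x)=\frac{2\psi(x)-\psi(x+1)-\psi(x-1)}{2M_s},\qquad\psi(0)=\psi(L+1)=0 .$$

Here, in Sec. V A, and in Appendix A, $C$ denotes constants that depend on $\beta,g,z_s,M_s,\xi$, but not on $L$ or $N$.

Expand $e^{-\tau\hat T}$ in the hopping. Identical fermions cannot pass each other, so each worldline closes after time $\beta$ and no sign arises [10]. Thus

$$D_s=\sum_{\omega_s}\ \prod_{\gamma\in\omega_s}\Big[z_s\,\nu_s(d\gamma)\prod_{j\in\gamma}w_s(\sigma_j)\Big].\tag{3}$$

The sum runs over sets of non-colliding loops in the chain. The measure $\nu_s$ is the law of a random walk with jump rate $1/M_s$, restricted to closed paths and summed over starting sites. We write $(x,r)\in\gamma$ if $\gamma$ is at $x$ at time $r\tau$.

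Integrating out $\sigma$ with Eq. (1) gives a probability measure on $\omega=(\omega_\uparrow,\omega_\downarrow)$. It has a factor $e^{\tau g}$ for each doubly occupied point $j$. Adding one loop creates at most $N$ such points. Hence, with $\bar\nu=e^{\beta|g|}\sum_sz_s\nu_s$ and any $\Psi\ge0$,

$$\mathbb E\sum_{\Gamma\subset\omega,\ \#\Gamma=k}\Psi(\omega\setminus\Gamma,\Gamma)\le\frac1{k!}\,\mathbb E\int\bar\nu^{\otimes k}(d\Gamma)\,\Psi(\omega,\Gamma),\tag{4}$$

where $\Psi$ is set to zero if $\omega\cup\Gamma$ is not allowed.

Let $|\gamma|$ be the number of distinct bonds that $\gamma$ crosses. It is at most the number of jumps, which is Poisson distributed. A given loop shape has one spatial translate through a point $j$, and $|\gamma|$ translates crossing a bond $b$. Therefore

$$\int_{\gamma\ni j}(1+|\gamma|)\,d\bar\nu\le C,\qquad\int_{\gamma\text{ crosses }b}e^{|\gamma|}\,d\bar\nu\le C,\tag{5}$$

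and the total mass of $\bar\nu$ on the chain is at most $CL$.

Define

$$\mathcal E(F)=\mathbb E\sum_{\gamma\in\omega}(1+|\gamma|)\,[F(\omega)-F(\omega\setminus\gamma)]^2 .$$

**Proposition 1.** *Every square-integrable $F(\omega)$ satisfies $\mathrm{Var}\,F\le C\,\mathcal E(F)$.*

The proof is in Appendix A.

## IV. FUGACITY EXPANSION OF THE DRIFT

We return to a general lattice. As in Ginibre's loop expansions [15], the Fermi gas can be majorized by an ideal Bose gas. For $0<v<1$ put

$$G_s(v)=\sum_{k\ge1}p_{s,k}\,v^k .$$

If $T_s$ has no positive off-diagonal entry, let $p_{s,k}=\max_x(e^{-k\beta T_s})_{xx}$. Otherwise let $p_{s,k}=1$. In both cases $G_s(v)\le v/(1-v)$.

**Lemma 2.** *Suppose $|w_s(\sigma_j)|\le e^{u/N}$ for all $j$, and $v=z_se^u<1$. Then $D_s\ne0$ and $|n_{s,j}|\le G_s(v)$. The matrix $\chi_{s,jl}=\partial n_{s,j}/\partial\ln w_s(\sigma_l)$ has norm at most $NvG_s'(v)$.*

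*Proof.* Since $\|z_sU_s\|\le v$, the series $\ln D_s=-\sum_k(-z_s)^k\,\mathrm{Tr}\,U_s^k/k$ converges.

In the first case, $e^{-\tau T_s}$ has nonnegative entries. Write $\mathrm{Tr}\,U_s^k$ as a sum over closed paths with $kN$ points. A derivative with respect to $\ln w_s(\sigma_j)$ inserts the number of visits to $j$. Replacing each $w_s$ by $e^{u/N}$ gives $|n_{s,j}|\le\sum_kp_{s,k}v^k$ and $\sum_l|\chi_{s,jl}|\le\sum_kkNp_{s,k}v^k$. Since $\chi_s$ is symmetric, this row sum bounds its norm.

In the second case, the $k$th term of $n_{s,j}$ is a diagonal element of a matrix of norm at most $v^k$. A second derivative of $z_s^k\,\mathrm{Tr}\,U_s^k$ in directions $\alpha,\alpha'$ inserts two diagonal matrices. By the Hilbert–Schmidt inequality it is at most

$$k^2v^k\sum_{r,r'}\|\alpha_r\|\|\alpha'_{r'}\|\le k^2Nv^k\|\alpha\|\|\alpha'\| .$$

Divide by $k$ and sum. ∎

## V. RESULTS

### A. One dimension at all couplings and polarizations

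**Theorem 3.** *On the chain of Sec. III, use the real Gaussian decoupling, or the real sine decoupling with $|A|\le1/2$. For all $\beta>0$, $g$, $\mu$, $h$, and $M_s>0$, one has $\rho>0$ and $0\le n_s\le1$. Every smooth $f$ with bounded gradient satisfies*

$$\mathrm{Var}_\rho\,f\le C\,\langle|\nabla f|^2\rangle_\rho ,\tag{6}$$

*with $C$ independent of $L$ and $N$. Consequently:*

1. *From a Gaussian start, the errors of $\mathbb E\,n(\sigma_t)$ and $\mathbb E\,m(\sigma_t)$ are at most $e^{CL-t/C}$.*
2. *In equilibrium, their averages over a Langevin time $t$ are unbiased and have variance at most $C/t$.*

*Proof.* All $w_s$ are positive. Equation (3) therefore gives $D_s\ge1$, identifies $n_{s,j}$ as an occupation probability, and defines a joint law of $(\omega,\sigma)$.

Given $\omega$, the $\sigma_j$ are independent. Their densities are proportional to $e^{-\xi\sigma^2}w_\uparrow^{e_\uparrow}w_\downarrow^{e_\downarrow}$, where $e_s\in\{0,1\}$ are the occupations. Each density is a shifted Gaussian, or a Gaussian times a function that varies by a factor of at most 9. Each thus obeys a Poincaré inequality with a fixed constant. With $F(\omega)=\mathbb E[f|\omega]$, Proposition 1 gives

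$$\mathrm{Var}_\rho f=\mathbb E\,\mathrm{Var}(f|\omega)+\mathrm{Var}\,F\le C\langle|\nabla f|^2\rangle_\rho+C\,\mathcal E(F).$$

To bound $\mathcal E(F)$ we use a $\chi^2$ comparison, a device from the study of mixtures [16]. Adding a loop $\gamma$ changes the conditional law only at its $N$ points. At each of them the $\chi^2$ divergence is $e^{a^2}-1$ in the Gaussian case and at most $4|A|^2$ in the sine case. Both are at most $C/N$, so the total divergence is at most $C$. The Cauchy–Schwarz and Poincaré inequalities in these $N$ variables give

$$[F(\omega\cup\gamma)-F(\omega)]^2\le C\,\mathbb E\Big[\sum_{j\in\gamma}|\partial_jf|^2\,\Big|\,\omega\Big].$$

Equation (4) with $k=1$ and the first bound in Eq. (5) now yield $\mathcal E(F)\le C\langle|\nabla f|^2\rangle_\rho$. This proves Eq. (6).

Since $\nabla\Phi$ is real and bounded, Eq. (2) is a non-exploding diffusion, reversible with respect to $\rho$. By Eq. (6) its spectral gap is at least $1/C$, which gives statement 2. Because $D_s\ge1$, the Gaussian start has density at most $\mathcal Z\le e^{CL}$ relative to equilibrium. This gives statement 1. ∎

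### B. Complex Langevin in any dimension

**Theorem 4.** *Take any lattice and any decoupling. Suppose that on the strip $|\mathrm{Im}\,\sigma|<y$,*

$$0<|w_s|\le e^{u_s/N},\qquad|w_s'/w_s|\le a_1,\qquad|(w_s'/w_s)'|\le a_2 ,$$

*and that $v_s=z_se^{u_s}<1$. Put $f_0=\sum_sG_s(v_s)$ and $f_1=\sum_sv_sG_s'(v_s)$. Assume*

$$a_1f_0<2\xi y,\qquad\kappa\equiv2\xi-Na_1^2f_1-a_2f_0>0 .\tag{7}$$

*Then Eq. (2), started at any real field, stays in the tube $\mathcal T=\{|\mathrm{Im}\,\sigma_j|<y\}$. For every bounded holomorphic $O$ on $\mathcal T$, $\mathbb E\,O(\sigma_t)$ converges to $\int\rho O/\int\rho$. The estimators satisfy $|n|,|m|\le f_0$. From a Gaussian start, the errors of their means are at most $f_0e^{-\kappa t}$.*

*Proof.* **Confinement.** By Lemma 2, $\Phi$ is holomorphic on $\mathcal T$, with

$$|\partial_j\Phi|\le a_1f_0,\qquad\|\nabla^2\Phi\|\le2\xi-\kappa .$$

The noise is real, so $d\,\mathrm{Im}\,\sigma_j/dt=-2\xi\,\mathrm{Im}\,\sigma_j+\mathrm{Im}\,\partial_j\Phi$. Hence $\mathcal T$ is invariant, and real starts remain in the smaller tube $|\mathrm{Im}\,\sigma_j|\le a_1f_0/2\xi$.

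**Contraction.** Since $\mathcal T$ is convex, two solutions driven by the same noise obey

$$\|\sigma_t-\sigma_t'\|\le e^{-\kappa t}\|\sigma_0-\sigma_0'\| .\tag{8}$$

**Correctness.** We make the formal argument of Ref. [5] rigorous. For each noise path, $\sigma_t$ is holomorphic in $\sigma_0$. So $O_t(\sigma)=\mathbb E_\sigma O(\sigma_t)$ is bounded and holomorphic on $\mathcal T$. Cauchy's estimates bound its derivatives on the smaller tube. Itô's formula then gives, for real $\sigma$,

$$\partial_tO_t=\Delta O_t+(\nabla\Phi-2\xi\sigma)\cdot\nabla O_t=\rho^{-1}\nabla\cdot(\rho\nabla O_t).$$

Since $\rho$ has Gaussian decay, there are no boundary terms, and $\int\rho\,O_t$ is constant in $t$. By Eq. (8), $O_t(\sigma)-O_t(0)\to0$. Dominated convergence and $\int\rho\ne0$ identify the limit.

**Rate.** Compare $\sigma_t$ with the process that has $\Phi=0$, the same Gaussian start, and the same noise. That process is stationary, and each of its components differs from $\sigma_{t,j}$ by at most $a_1f_0/2\xi$. Thus, for every $t'$, the laws of $\sigma_0$ and $\sigma_{t'}$ can be coupled within distance $\sqrt{VN}\,a_1f_0/2\xi$.

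By Lemma 2, $n$ and $m$ have Lipschitz constant at most $Na_1f_1/\sqrt{VN}$. By Eq. (8), their means at times $t$ and $t+t'$ differ by at most

$$e^{-\kappa t}f_0\,\frac{Na_1^2f_1}{2\xi}\le f_0e^{-\kappa t}.$$

Let $t'\to\infty$. ∎

The conditions (7) reduce to an explicit bound on $\mu$. Define

$$\beta\mu_c=\sup_{0<v<e^{-\beta|h|}}\Big\{\ln v-\beta|g|\big[G_\uparrow(ve^{\beta h})+G_\downarrow(ve^{-\beta h})\big]\Big\}-\frac{\beta|g|}2 .\tag{9}$$

**Corollary 5.** *With the phase decoupling and either sign of $g\neq0$, CL is exact for $\mu<\mu_c$. The rate $\kappa$ is independent of $N$ and depends on the lattice only through $G_s$.*

*Proof.* Put $\zeta_s=z_se^{\beta|g|/2}$ and $\mathcal G(u)=\sum_sG_s(\zeta_se^u)$. Take $y=u/aN$, $a_1=a$, and $a_2=0$. Conditions (7) become

$$\beta|g|\,\mathcal G(u)<u,\qquad\beta|g|\,\mathcal G'(u)<1 .$$

The first has a solution exactly when $\mu<\mu_c$. Since $\mathcal G$ is positive and convex, both then hold just above the smallest root of $\beta|g|\mathcal G(u)=u$. ∎

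Theorem 4 also covers the repulsive algorithm of Ref. [1], including its quadratic dispersion. For the sine decoupling with $g<0$, put $\tilde g=|g|/(1-e^{-1/\xi})$ and $y=|A|u/2\beta\tilde g$. On the strip,

$$|w_s|^2\le(1+|A|\sinh y)^2+|A|^2\cosh^2y .$$

As $\tau\to0$ we have $N|A|^2\to2\beta\tilde g$, $u_s\to u+\beta\tilde g$, $a_1/|A|\to1$, and $a_2\to0$. Corollary 5 therefore holds for all small $\tau$ after two replacements in Eq. (9). The prefactor of the square bracket becomes $\beta\tilde g/\xi$, and the last term becomes $-\beta\tilde g$.

### C. Beyond the threshold

Consider a periodic $d$-dimensional cubic lattice of even side. Let both species have the dispersion $\varepsilon_q=d-c_q$, with $c_q=\sum_i\cos q_i$. Then $G_s$ is the density of the ideal Bose gas on this lattice.

**Theorem 6.** *Use the phase decoupling with $g<0$ and $h\ne0$. Suppose $\mu>\mu_c$ and $\mu+|h|+|g|/2<d$. Start at $\sigma=0$ or from a Gaussian start. Then for every thermalization time $t_0$ there is a $t_1>t_0$ such that*

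$$\mathbb E\int_{t_0}^{t_1}|n(\sigma_t)|^2dt=\mathbb E\int_{t_0}^{t_1}|m(\sigma_t)|^2dt=\infty .$$

*A run that hits a determinant zero is stopped there.*

The upper bound on $\mu$ only keeps the shifted majority chemical potential below the band center.

*Proof.* Let $h>0$. We first show that the run can approach a field $\sigma_*$ at which $z_\uparrow U_\uparrow$ has a simple eigenvalue $-1$ and $D_\downarrow\ne0$.

By choosing the noise, $\mathrm{Re}\,\sigma$ can be made to follow any piecewise smooth path. Away from zeros, solutions depend continuously on the noise and on the starting point, and Wiener measure has full support. It thus suffices to exhibit a zero-free path from $\sigma=0$.

For a uniform field $\sigma_j=(\theta-iu)/aN$,

$$z_sU_s=\zeta_se^{u+i\theta}e^{-\beta T},\qquad\dot u=-u-\beta|g|\,\mathrm{Re}\,n .$$

Hold $\theta=0$ until time $t_0$. No zero occurs, and $u\le0$ because $n>0$. There are now two cases.

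*Case $\zeta_\uparrow e^u<1$.* Turn $\theta$ quickly to $\pi$. Then $n=-\mathcal G(u)$, so $\dot u=\beta|g|\mathcal G(u)-u$. This is positive because $\mu>\mu_c$, and it diverges as $\zeta_\uparrow e^u\to1$. That point is therefore reached in finite time. There the $q=0$ eigenvalue equals $-1$, and all other eigenvalues of both species lie inside the unit circle.

*Case $\zeta_\uparrow e^u\ge1$.* Add the real field $\alpha(-1)^{x_1+\dots+x_d}/a$, which couples $q$ only to $q+(\pi,\dots,\pi)$. The eigenvalues of $z_sU_s$ become

$$\zeta_s\,e^{u+i\theta-\beta d\pm N\eta_q},\qquad\cosh\eta_q=\cosh(\tau c_q)\cos\alpha .$$

By hypothesis $\zeta_\uparrow e^{u-\beta d}<1$. At $\theta=0$, increase $\alpha$ from zero until the largest majority eigenvalue equals 1. This happens at some $\eta_0>0$, so that eigenvalue is simple and strictly dominant. Along the way every eigenvalue is positive or lies inside the unit circle. Now turn $\theta$ to $\pi$, which meets a zero only at the endpoint. Traversing this path quickly changes $\mathrm{Im}\,\sigma$ by arbitrarily little.

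In both cases $z_\uparrow\partial_{z_\uparrow}D_\uparrow\ne0$ at $\sigma_*$. It follows that $\nabla D_\uparrow\ne0$ there, and that $|n|,|m|\ge c/|D_\uparrow|$ nearby for some $c>0$. Appendix B shows that $\mathbb E\int_0^1|D_\uparrow|^{-2}dt$, accumulated near $\sigma_*$, is infinite for every start close enough to $\sigma_*$. The Markov property completes the proof. ∎

Equation (9) gives $\mu_c+|h|<-|g|/2$. A gas with majority fugacity at least 1 therefore always lies above the threshold.

## VI. SUMMARY AND CONCLUSIONS

In 1D, real Langevin dynamics gives the exact density and polarization for all couplings and chemical potentials, which includes the whole range explored in Ref. [1]. It also does so for unequal masses. The estimators are bounded, and the autocorrelation time does not grow with the volume or with the number of time slices. In any dimension, CL with the phase decoupling is exact below the threshold (9). For the repulsive polarized gas, that threshold is also where infinite variance sets in. This gives a proven mechanism for heavy tails of the kind reported in Ref. [3], and in 1D Theorem 3 removes them from the equations of state.

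The results have the following limits.

- They concern a fixed spatial lattice and continuous Langevin time.
- Theorem 3 uses an open nearest-neighbor chain, whereas Ref. [1] discretizes the same Hamiltonian on a ring with quadratic dispersion. Its constant is not optimized and may be very large at low temperature.
- Theorem 6 concerns the phase decoupling and the modulus of the complex estimators. It does not quantify a bias. The repulsive data of Ref. [1] at $\beta\mu>0$ are neither certified nor refuted here.

## APPENDIX A: PROOF OF PROPOSITION 1

We adapt the bisection method [17], splitting the chain at random positions. Bond $b$ joins sites $b$ and $b+1$. Call it a *cut* if no loop crosses it. Given a cut, the two sides are independent open chains. Let $\Theta_r$ be the $\bar\nu$-mass of loops on $\mathbb Z$ that cross two given bonds at distance $r$. By Eq. (5), $\Theta_r\le Ce^{-r}$.

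**1. Deleting loops.** For any class $\mathcal A$ of loops,

$$\mathbb E[F(\omega)-F(\omega\setminus\mathcal A)]^2\le2e^{2\bar\nu(\mathcal A)}\,\mathbb E\sum_{\gamma\in\omega\cap\mathcal A}[F(\omega)-F(\omega\setminus\gamma)]^2 .\tag{A1}$$

To see this, delete the loops one at a time, with increments $d_0,d_1,\dots$, and use $(\sum d_k)^2\le2\sum2^kd_k^2$. Before step $k$, exactly $k$ loops of $\mathcal A$ have been removed. Equation (4) accounts for them with a factor $\bar\nu(\mathcal A)^k/k!$, and summing over $k$ gives Eq. (A1).

Let $P_L$ be the best constant in Proposition 1. Taking $\mathcal A$ to be all loops gives $P_L\le2e^{CL}$.

**2. Windows without cuts.** For a set $J$ of $l$ consecutive bonds,

$$\mathbb E[F^2;\ \text{no cut in }J]\le\frac Cl\big(\mathcal E(F)+\mathbb EF^2\big).\tag{A2}$$

Let $\omega^b$ be $\omega$ without the loops crossing $b$. Average the inequality

$$F(\omega)^2\le2[F(\omega)-F(\omega^b)]^2+2F(\omega^b)^2$$

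over $b\in J$. By Eq. (A1), the first terms sum to at most $C\mathcal E(F)$, since each loop crosses $|\gamma|$ bonds.

For the second terms, let $b_*$ be the first cut of $\omega^b$ in $J$. If $\omega$ has no cut in $J$, some deleted loop crosses both $b$ and $b_*$. Equation (4) then gives

$$\mathbb E[F(\omega^b)^2;\ \text{no cut in }J]\le e^{\Theta_0}\,\mathbb E[F^2\,\Theta_{|b-b_*|};\ \text{a cut in }J],$$

where on the right $b_*$ is the first cut of $\omega$ in $J$. The sum over $b$ is at most $C\,\mathbb EF^2$, which proves Eq. (A2). Taking $F=1$ shows that $J$ has no cut with probability at most $C/l$.

**3. Decorrelation of cuts.** Let $\mathcal Z_k$ be the partition function of $k$ sites. By Eq. (4),

$$\mathcal Z_k\mathcal Z_{k'}\le\mathcal Z_{k+k'}\le e^{\Theta_0}\mathcal Z_k\mathcal Z_{k'} .$$

Fekete's lemma gives a $\Lambda$ such that $R_k=\mathcal Z_k/\Lambda^k\in[e^{-\Theta_0},1]$.

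Let $\Lambda^kI_k$ be the weight of $k$-site configurations without a cut. Then $R_L=\sum_{k=1}^LI_kR_{L-k}$, with $R_0=1$. Since $R_k$ is bounded and not summable, $\sum_kI_k=1$. Also $I_1=R_1\ge e^{-\Theta_0}$.

Take a configuration with no cut up to and including $b$, and delete the loops crossing $b$. The first cut is now at some $i\le b$, and a deleted loop crosses both $i$ and $b$. Applying Eq. (4) and the bounds on $R_k$, and letting $L\to\infty$, we get

$$\sum_{k>b}I_k\le e^{2\Theta_0}\sum_{i\le b}\Theta_{b-i}I_i .$$

Multiply by $e^{\delta b}$ with $0<\delta\le1/2$ and sum over $b\le K$. With $Q_K=\sum_{k\le K}I_ke^{\delta k}$, this gives

$$\frac{Q_K-e^\delta}{e^\delta-1}\le CQ_K .$$

For a small fixed $\delta$ it follows that $\sum_kI_ke^{\delta k}\le2e^\delta$.

We now use Kendall's theorem in the form of Ref. [18], Theorem 3.2. It states that a renewal sequence converges geometrically, with constants that depend only on a lower bound for $I_1$ and on an exponential moment bound for $I_k$. Hence

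$$|R_k-R_\infty|\le Ce^{-k/C}.\tag{A3}$$

**4. Bisection.** Let $L$ be large, $l=\lfloor\sqrt L\rfloor$, and $\mathbb EF=0$. Choose a block of $3l$ consecutive bonds in the middle third of the chain. Let $J_1$ and $J_2$ be its first and last $l$ bonds. Let $\Omega_i$ be the event that $J_i$ contains a cut. Let $b_1$ be the first cut in $J_1$, and $b_2$ the last cut in $J_2$.

On $\Omega_1$, let $\varphi_1$ be the conditional expectation of $F$ given $b_1$ and the loops to its left. Set $\varphi_1=0$ elsewhere. Define $\varphi_2$ in the same way from $b_2$ and the loops to its right. Both are orthogonal projections of $F$.

On $\Omega_1\cap\Omega_2$, the joint law of the two sets of conditioning data has density

$$\frac{R_{b_2-b_1}R_L}{R_{L-b_1}R_{b_2}}=1+O(e^{-l/C})$$

relative to the product of their laws, by Eq. (A3). Moreover, $|\mathbb E\varphi_i|=|\mathbb E[F;\Omega_i^c]|\le(C/l)^{1/2}\|F\|$. Hence $|\mathbb E\varphi_1\varphi_2|\le(C/l)\|F\|^2$.

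The quantity $S=\|\varphi_1\|^2+\|\varphi_2\|^2=\mathbb E[F(\varphi_1+\varphi_2)]$ obeys $S^2\le\|F\|^2(S+2\,\mathbb E\varphi_1\varphi_2)$. So $S\le(1+C/l)\|F\|^2$, and

$$(1-C/l)\|F\|^2\le\|F-\varphi_1\|^2+\|F-\varphi_2\|^2 .$$

On $\Omega_i$, the part of the system that is averaged over is an open chain of at most $2L/3$ sites. There we apply the Poincaré inequality with $P'=\max_{k\le2L/3}P_k$. Off $\Omega_i$ we apply Eq. (A2). A loop is counted twice in the Poincaré terms only if it lies inside the block. Therefore

$$(1-C/l)\|F\|^2\le P'\big(\mathcal E+\mathcal E_{\rm block}\big)+(C/l)\,\mathcal E ,$$

where $\mathcal E_{\rm block}$ is the contribution of such loops to $\mathcal E=\mathcal E(F)$.

The middle third contains of order $\sqrt L$ disjoint blocks, and their $\mathcal E_{\rm block}$ sum to at most $\mathcal E$. Averaging over them gives

$$P_L\le(1+CL^{-1/2})\max_{k\le2L/3}P_k+CL^{-1/2}\qquad(L\ge L_0),$$

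with $L_0$ independent of $N$. The errors are summable along geometrically decreasing lengths. Together with step 1, this gives $\sup_LP_L\le C$. ∎

## APPENDIX B: DIVERGENCE NEAR A SIMPLE ZERO

Here $C$ may depend on all parameters. Let $D=X+iY$ be $D_\uparrow$ times a constant phase. Choose the phase so that $k=\nabla D(\sigma_*)=k_1+ik_2$ has $k\cdot k\ge0$. Then $k_1\cdot k_2=0$, $|k_1|\ge|k_2|$, and $k_1\ne0$.

In a small ball of radius $r$ around $\sigma_*$, Eq. (2) gives

$$dD=\Big[\frac{\nabla D\cdot\nabla D}{D}+O(1)\Big]dt+\sqrt2\,\nabla D\cdot dB .$$

Let $\mathcal L$ be the generator of the process. For a function $H(X,Y)$ that is homogeneous of degree $1/2$ and smooth away from the origin,

$$\mathcal LH=\mathcal L_0H+O(r)|D|^{-3/2},$$

$$\mathcal L_0=|k_1|^2\partial_X^2+|k_2|^2\partial_Y^2+(|k_1|^2-|k_2|^2)\frac{X\partial_X-Y\partial_Y}{|D|^2}.$$

Direct calculation gives

$$\mathcal L_0|D|^{1/2}=\tfrac14\big(|k_1|^2X^2+|k_2|^2Y^2\big)|D|^{-7/2},$$

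which is positive unless $X=0$. At $X=0$ we have $\mathcal L_0(X^2|D|^{-3/2})=2|k_1|^2|D|^{-3/2}$. By compactness of the unit circle, the function $H=|D|^{1/2}+\delta X^2|D|^{-3/2}$ satisfies $\mathcal LH\ge|D|^{-3/2}/C$ once $\delta$, and then $r$, are small.

Let $\vartheta$ be the minimum of 1, the exit time from the ball, and the first time at which $D=0$. Since $H$ is bounded, Itô's formula gives

$$\mathbb E\int_0^\vartheta|D|^{-3/2}dt\le C,\tag{B1}$$

uniformly in the starting point.

In $\mathcal L\ln|D|$ the terms of order $|D|^{-2}$ cancel exactly, leaving $O(|D|^{-1})$. Suppose that $\mathbb E\int_0^\vartheta|D|^{-2}dt<\infty$ for some start $\sigma_0$. Then $\ln|D|$ has a square-integrable martingale part and an integrable drift, so $D\ne0$ at time $\vartheta$.

Take a smooth cutoff $\phi$ supported in the ball and equal to 1 near $\sigma_*$, and put

$$\psi=(1-t)\,\phi(\sigma)\ln(1/|D|).$$

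This function vanishes at time $\vartheta$. Its martingale part is square integrable, and $|(\partial_t+\mathcal L)\psi|\le C|D|^{-3/2}$. By Itô's formula and Eq. (B1),

$$\phi(\sigma_0)\ln\frac1{|D(\sigma_0)|}\le C ,$$

with $C$ independent of $\sigma_0$. This is impossible for $\sigma_0$ close enough to $\sigma_*$. For all such starts, therefore, $\mathbb E\int_0^\vartheta|D|^{-2}dt=\infty$. ∎
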